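\documentclass[a4paper, 11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\slo}[1]{{\rm sl}_{#1}(F)}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}

\title[Images of multilinear polynomials]{The L'vov-Kaplansky conjecture for matrices of size linear in the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\emph{Mathematics Subject Classification} (2020). 16R10, 16S50, 15A24}
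\keywords{Multilinear polynomial, matrix algebra, finitary matrices, L'vov-Kaplansky conjecture, Mesyan conjecture.}

\begin{document}

\begin{abstract}
Let $F$ be a field that is algebraically closed or has characteristic zero. We prove that the image of a nonzero multilinear polynomial of degree $n$ in $M_d(F)$ is either ${\rm sl}_d(F)$ or $M_d(F)$ whenever $d \geq Cn$, where $C$ is an absolute constant. This range is optimal up to the value of $C$. Over an arbitrary infinite field, only scalar matrices can be missing for $d \geq Cn$, and none is missing for $d \geq Cn^2$. In particular, the image of a multilinear polynomial in the algebra of finitary matrices over an infinite field is a vector space.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{multilinear polynomial} of degree $n$ over a field $F$ is an element
\[
f = \sum_{\sigma \in S_n} \lambda_\sigma X_{\sigma(1)} \cdots X_{\sigma(n)}, \qquad \lambda_\sigma \in F,
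\]
of the free algebra $F\langle X_1,\ldots,X_n\rangle$. The set $f(A)$ of its values on an $F$-algebra $A$ is its \emph{image} in $A$. We write $\slo{d}$ for the space of matrices of trace zero in $M_d(F)$. It contains $f(M_d(F))$ if $f$ is a sum of commutators.

According to the L'vov-Kaplansky conjecture \cite[Question 1.98]{Dn}, $f(M_d(F))$ is always a vector space. This is known for $d=2$ over quadratically closed fields \cite{KBMR}, and for $n=3$ over $\mathbb C$ \cite{DK, Vi2}; see \cite{Survey} for a survey. A weaker conjecture of Mesyan \cite{Me} predicts that $\slo{d} \subseteq f(M_d(F))$ if $f \neq 0$ and $d \geq n-1$. Fagundes, de Mello, and dos Santos \cite{FMS} proposed the same for $d \geq (n+1)/2$.

For polynomials of arbitrary degree there are two results in this direction, both due to Vitas. In \cite{Vi1} he showed that, if $F$ is infinite and $f \neq 0$, then for every $d$ there is an $s$ such that $f(M_s(F))$ contains $\slo{d}$, placed in the upper left corner of $M_s(F)$. Recently he proved in \cite{Vi3} that $f(M_d(\mathbb C))$ equals ${\rm sl}_d(\mathbb C)$ or $M_d(\mathbb C)$ as soon as $d$ exceeds a threshold depending only on $n$. That proof relies on a result of Evertse on linear equations in complex roots of unity, and its threshold is larger than $2^{2^{n!}}$. Our theorem lowers the threshold to a linear function of $n$ and applies to all infinite fields.

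\begin{theorem} \label{intro theorem}
There is an absolute constant $C$ with the following property. Let $F$ be an infinite field, let $f$ be a nonzero multilinear polynomial of degree $n$ over $F$, and let $d \geq Cn$.
\begin{enumerate}
\item[(a)] If $f$ is not a sum of commutators, then $f(M_d(F)) = M_d(F)$.
\item[(b)] If $f$ is a sum of commutators, then $f(M_d(F))$ contains every nonscalar matrix in $\slo{d}$. Moreover, $f(M_d(F)) = \slo{d}$ if $\chr F$ does not divide $d$, if $F$ is algebraically closed, or if $d \geq Cn^2$.
\end{enumerate}
\end{theorem}

The linear growth is best possible. Indeed, by the Amitsur-Levitzki theorem \cite{AL}, $M_d(F)$ satisfies a nonzero multilinear identity of degree $n$ whenever $d \leq n/2$.

Denote by $M_\infty(F)$ the union of the algebras $M_d(F)$ under the corner embeddings, i.e., the algebra of \emph{finitary matrices}, and by $\slo{\infty}$ the union of the spaces $\slo{d}$. A nonzero matrix in a proper corner is not scalar, so we obtain the following.

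\begin{corollary} \label{finitary}
Let $F$ be an infinite field, let $f$ be a nonzero multilinear polynomial of degree $n$, and let $s \geq \max\{d+1, Cn\}$. Then $\slo{d} \subseteq f(M_s(F))$, and $M_d(F) \subseteq f(M_s(F))$ unless $f$ is a sum of commutators. Consequently, $f(M_\infty(F))$ equals $\slo{\infty}$ if $f$ is a sum of commutators, and $M_\infty(F)$ otherwise.
\end{corollary}

The first part gives the main theorem of \cite{Vi1} with an $s$ of optimal order of magnitude. The second solves the open problem stated in \cite{Vi1}; for $F = \mathbb C$, this also follows from \cite{Vi3}.

Theorem \ref{intro theorem} proves Mesyan's conjecture over fields of characteristic zero and over algebraically closed fields only up to a constant factor in $d$. His conjecture itself, and the L'vov-Kaplansky conjecture for $d < Cn$, remain open. We have not computed $C$, which depends on the threshold in a version of Vinogradov's three primes theorem. An elementary argument gives the explicit bound $608n^2$ in place of $Cn$ (Remark \ref{explicit}).

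Section \ref{s2} reduces the problem to diagonal matrices. This reduction, including the notion of a regular value, is taken from \cite{Vi3}; we only adapt it to fields that are not algebraically closed. As in \cite{DK} and \cite{Vi3}, we then use Weyl matrices, and as in one case of \cite{Vi3}, we give special roles to the first and the last variable of a monomial of $f$. The new idea appears in Section \ref{s3}. We arrange several independently rescaled copies of a tuple of $p \times p$ Weyl matrices in a cycle, and twist the cycle by one more Weyl matrix. Each possible obstruction then excludes only a line of twists in the plane $\Z_p^2$, and these lines do not cover the plane. No information on vanishing sums of roots of unity is needed. In Section \ref{s4} we prove Theorem \ref{mt}, which contains Theorem \ref{intro theorem}.

\section{Regular values} \label{s2}

From now on, $F$ is an infinite field and $f$ is a nonzero multilinear polynomial over $F$ of degree $n$. The case $n=1$ being trivial, we assume $n \geq 2$. Set
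\[
W_d = \begin{cases} \slo{d} & \text{if $f$ is a sum of commutators,} \\ M_d(F) & \text{otherwise,} \end{cases}
\]
so that $f(M_d(F)) \subseteq W_d$.

For a monomial $w$, let $\lambda(w)$ be its coefficient in $f$, and let $\overline{\lambda}(w)$ be the sum of the coefficients of all cyclic rotations of $w$. A monomial differs from each of its rotations by a commutator, so $f$ is a sum of commutators if $\overline{\lambda}$ vanishes identically. After renaming the variables, we may therefore assume that
\begin{equation} \label{normalization}
\begin{aligned}
&\lambda(X_1 \cdots X_n) \neq 0, \quad \text{and} \\
&\overline{\lambda}(X_1 \cdots X_n) \neq 0 \ \text{ if $f$ is not a sum of commutators.}
\end{aligned}
\end{equation}
Define $f^\circ \in F\langle X_1,\ldots,X_{n-1}\rangle$ by requiring that $f^\circ X_n$ be the sum of those terms of $f$ that end in $X_n$.

\begin{definition}
A matrix $a \in M_d(F)$ is a \emph{regular value} if $a = f(x_1,\ldots,x_n)$ for some $x_i \in M_d(F)$ such that $f^\circ(x_1,\ldots,x_{n-1})$ is invertible. We call the number $d$ \emph{diagonal} if every diagonal matrix in $W_d$ is a regular value, and \emph{full} if every nonscalar matrix in $W_d$ is a regular value.
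\end{definition}

A matrix similar to a regular value is again a regular value. The next lemma is essentially \cite[Proposition 2.1]{Vi3}.

\begin{lemma} \label{blocks}
If $b \in M_r(F)$ and $e \in M_s(F)$ are regular values, then so is every matrix of the form
$\left(\begin{smallmatrix} b & * \\ * & e \end{smallmatrix}\right) \in M_{r+s}(F)$.
\end{lemma}

\begin{proof}
Let $b = f(x_1,\ldots,x_n)$ and $e = f(x_1',\ldots,x_n')$ be as in the definition. For nonzero $\theta, \theta' \in F$, evaluate $f$ at
\[
\begin{pmatrix} \theta x_j & 0 \\ 0 & \theta' x_j' \end{pmatrix} \quad (j < n)
\qquad \text{and} \qquad
\begin{pmatrix} \theta^{1-n} x_n & y \\ y' & \theta'^{\,1-n} x_n' \end{pmatrix}.
\]
The result has diagonal blocks $b$ and $e$, and the corresponding value of $f^\circ$ is invertible. The off-diagonal blocks are $\phi(y)$ and $\phi'(y')$, where $\phi$ and $\phi'$ are linear operators depending polynomially on $(\theta,\theta')$. At $(1,0)$, the operator $\phi$ is left multiplication by $f^\circ(x_1,\ldots,x_{n-1})$. At $(0,1)$, the operator $\phi'$ is left multiplication by $f^\circ(x_1',\ldots,x_{n-1}')$. Hence $\theta\theta' \det\phi \det\phi'$ is a nonzero polynomial. Since $F$ is infinite, we can choose $\theta$ and $\theta'$ so that both operators are bijective.
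\end{proof}

Over $\mathbb C$, a version of the following lemma is derived in \cite[Lemma 3.1]{Vi3} from the Jordan normal form. We use the rational canonical form instead.

\begin{lemma} \label{similarity}
Let $3 \leq r \leq s$. Every nonscalar $a \in M_{r+s}(F)$ is similar to a matrix
$\left(\begin{smallmatrix} b & c \\ c' & e \end{smallmatrix}\right)$
such that $b \in \slo{r}$ is diagonalizable over $F$, while $e \in M_s(F)$ is diagonalizable over $F$ if $r=s$ and nonscalar if $r<s$.
\end{lemma}

\begin{proof}
Let $q \in F[T]$ be monic of degree $m$ and let $\alpha_1,\ldots,\alpha_{m-1} \in F$. In the basis
\[
1, \quad T-\alpha_1, \quad \ldots, \quad (T-\alpha_1)\cdots(T-\alpha_{m-1})
\]
of $F[T]/(q)$, multiplication by $T$ has a matrix with ones on the subdiagonal and with $\alpha_1,\ldots,\alpha_{m-1}$ as its first $m-1$ diagonal entries. All other nonzero entries lie in the last column. If $m \geq 2$, the $(1,m)$ entry is $-q(\alpha_1)$.

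Apply this to the invariant factors $q_1,q_2,\ldots$ of $a$, ordered by decreasing degree; note that $\deg q_1 \geq 2$. We find that $a$ is similar to a direct sum of such matrices. Their index sets partition $\{1,\ldots,r+s\}$ into intervals, which we call cells. The diagonal $(\alpha_1,\ldots,\alpha_{r+s})$ can be chosen freely, except that its sum over each cell is prescribed. We will take for $b$ and $e$ the principal submatrices on a set $I$ of $r$ indices and on its complement.

Suppose first that $\deg q_1 \in \{3,4\}$ and that all other cells are singletons. If $\deg q_1 = 3$, let $I = \{1,3,\ldots,2r-1\}$. Take for $\alpha_1$ the root of $q_2$, which is also a root of $q_1$, and choose $\alpha_3$ so that $\tr b = 0$. Then $b$ and $e$ are diagonal. If $\deg q_1 = 4$, let $I$ consist of $3$ and of $r-1$ indices greater than $4$. Choose $\alpha_3$ so that $\tr b = 0$, and choose $\alpha_1,\alpha_2,\alpha_4$ pairwise distinct. Then $b$ is diagonal. The principal submatrix on the indices $2,1,4$, taken in this order, is triangular with distinct eigenvalues, so $e$ is diagonalizable.

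In all other cases let $I = \{1,3,\ldots,2r-1\}$. The permitted diagonals with $\sum_{i \in I} \alpha_i = 0$ form an affine space $\mathcal A$, which is nonempty because the first cell contains $1 \in I$ and $2 \notin I$. The matrix $b$ is a direct sum, over the cells, of triangular matrices whose off-diagonal entries can be nonzero only in the column of the last index of the cell. If $r=s$, the same is true of $e$. For the required diagonalizability it thus suffices to have $\alpha_i \neq \alpha_j$ whenever $j$ is the last index of a cell, $i<j$ lies in this cell, and either $i,j \in I$, or $r=s$ and $i,j \notin I$. Since $F$ is infinite, this can be arranged if no such difference $\alpha_i - \alpha_j$ is constant on $\mathcal A$.

Assume that one of them is constant. Then the linear form $\alpha_i - \alpha_j$ is a linear combination of the cell sums and of $\sum_{k \in I}\alpha_k$. Its coefficients at $i$ and $i+1$ differ, so the last sum occurs with a nonzero factor. It follows that every other cell is contained in $I$ or disjoint from $I$; hence $i$ and $j$ lie in the first cell. Moreover, no third index of this cell lies on the same side of $I$ as $i$ and $j$. As $\{1,3,5\} \subseteq I$, the first cell has $3$ or $4$ elements. The second cell must then be a singleton, and so must all later ones. This is the case that we have already treated.

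Finally, let $r<s$ and suppose that the matrix $e$ obtained above is scalar. In each case a subdiagonal entry of the first cell shows that the $s \times r$ block $c'$ is nonzero. Choose a column $v$ with $c'v \neq 0$ and a nonzero row $\varphi$ with $\varphi c' = 0$. Conjugation by
$\left(\begin{smallmatrix} 1 & v\varphi \\ 0 & 1 \end{smallmatrix}\right)$
leaves $b$ unchanged and replaces $e$ by the nonscalar matrix $e - c'v\varphi$.
\end{proof}

Combining the two lemmas, we obtain the following rules.

\begin{corollary} \label{rules}
Let $r \geq 3$ be diagonal.
\begin{enumerate}
\item[(a)] The number $2r$ is full.
\item[(b)] If $s \geq r$ is full, then $r+s$ is full.
\item[(c)] If $f$ is not a sum of commutators and $s$ is diagonal, then $r+s$ is diagonal.
\end{enumerate}
\end{corollary}

\section{Diagonal matrices} \label{s3}

Throughout this section, $p \geq 2n$ is a prime different from $\chr F$. Our aim is to show that $Np$ is diagonal for every $N \geq 7$. Until the last step we work over the algebraic closure $K$ of $F$.

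Fix a primitive $p$-th root of unity $\zeta \in K$. Let $Q = \diag(1,\zeta,\ldots,\zeta^{p-1})$, and let $S \in M_p(K)$ be the cyclic shift satisfying $QS = \zeta SQ$. For $u = (u',u'') \in \Z_p^2$, the \emph{Weyl matrix} $P_u$ is $S^{u'}Q^{u''}$. We have
\begin{equation} \label{weyl}
P_uP_v = \zeta^{u''v'}P_{u+v}, \qquad P_uP_vP_u^{-1} = \pair{u}{v} P_v,
\end{equation}
where $\pair{u}{v} = \zeta^{u''v'-u'v''}$.

Set $\Om = \{2,\ldots,n-1\}$. To each $j \in \Om$ we attach a vector $u_j = (1,b_j) \in \Z_p^2$, to be chosen in Lemma \ref{inner}. For $J \subseteq \Om$ and $s \in K^\Om$, write $u_J = \sum_{j \in J}u_j$ and $s^J = \prod_{j \in J}s_j$. Tuples in $K^\Om$ are multiplied and divided coordinatewise. If $\alpha$ is a (possibly empty) monomial in the variables $X_j$, $j \in \Om$, then $\alpha(s)$ denotes its value at $X_j = s_jP_{u_j}$.

For $k \in \Z_p$, put $y_k = P_{u_\Om}^{-1}Q^k$. By \eqref{weyl}, there are polynomials $U_k$ and $V_k$ such that
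\begin{align}
\sum \lambda(\alpha X_1 \beta X_n \gamma)\, \alpha(s)\beta(t)\,y_k\,\gamma(s) &= U_k(s,t)\,Q^k, \label{def U} \\
\sum \lambda(\alpha X_n \beta X_1 \gamma)\, \alpha(t)\,y_k\,\beta(s)\gamma(t) &= V_k(s,t)\,Q^k \label{def V}
\end{align}
for all $s,t \in K^\Om$. Both sums run over the triples of monomials for which $\alpha\beta\gamma$ contains every $X_j$, $j \in \Om$, exactly once. These polynomials have the form
\[
U_k(s,t) = \sum_{J \subseteq \Om} U_{k,J}\, s^{\Om \setminus J}t^J, \qquad
V_k(s,t) = \sum_{J \subseteq \Om} V_{k,J}\, s^{\Om \setminus J}t^J.
\]

\begin{lemma} \label{inner}
The elements $b_j \in \Z_p$ can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] The coefficient $U_{k,\Om}$ is nonzero and does not depend on $k$.
\item[(b)] If $f$ is not a sum of commutators, then $U_{0,\Om} + V_{0,\Om} \neq 0$.
\item[(c)] If $V_{k,J} \neq 0$ for some $k$, then $V_{k,J} \neq 0$ for at least two values of $k$.
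\end{enumerate}
\end{lemma}

\begin{proof}
Write $z_j = \zeta^{b_j}$. If $w = X_{j_1}\cdots X_{j_{n-2}}$ is an ordering of the variables indexed by $\Om$, then \eqref{weyl} gives
\[
w(1) = z^wP_{u_\Om}, \qquad \text{where } z^w = \prod_{i=1}^{n-2} z_{j_i}^{\,n-2-i}.
\]
Distinct orderings $w$ give distinct monomials $z^w$.

Only the terms of \eqref{def U} with $\alpha$ and $\gamma$ empty contribute to $U_{k,\Om}$. Hence
\[
U_{k,\Om} = g(z), \qquad \text{where } g(z) = \sum_w \lambda(X_1wX_n)\,z^w.
\]
Only the terms of \eqref{def V} with $\beta$ empty contribute to $V_{0,\Om}$. The matrix $\alpha(1)y_0\gamma(1)$ is then scalar, so it equals its conjugate $\gamma(1)\alpha(1)y_0$. The monomials $\alpha X_nX_1\gamma$ with $\gamma\alpha = w$ are exactly the rotations of $X_1wX_n$ other than $X_1wX_n$ itself. Therefore
\[
U_{0,\Om} + V_{0,\Om} = \tau(z), \qquad \text{where } \tau(z) = \sum_w \overline{\lambda}(X_1wX_n)\,z^w.
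\]
By \eqref{normalization}, $g$ is a nonzero polynomial, and so is $g\tau$ if $f$ is not a sum of commutators. Their degree in each variable is less than $2n \leq p$. Such a polynomial cannot vanish at all tuples of $p$-th roots of unity. This proves (a) and (b).

Moving $Q^k$ to the right end of a term of \eqref{def V} multiplies this term by $\zeta^{k\deg(\beta\gamma)}$. Thus $V_{k,J}$ is a polynomial in $\zeta^k$ of degree at most $n-2 \leq p-2$, which proves (c).
\end{proof}

We fix such a choice, and order the subsets $J \subseteq \Om$ by the lexicographic order of the monomials $t^J$; the largest one is $\Om$. For each $k$ with $V_k \neq 0$, let $J_k$ be the largest $J$ with $V_{k,J} \neq 0$, and set
\[
\omega_k = -\frac{V_{k,J_k}}{U_{k,\Om}}, \qquad v_k = (0,k) + u_{\Om \setminus J_k} \in \Z_p^2.
\]
The first coordinate of $v_k$ is $|\Om \setminus J_k| < p$. Hence
\begin{equation} \label{v zero}
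v_k = 0 \quad \text{if and only if} \quad k=0 \text{ and } J_0 = \Om.
\end{equation}

Let $N \geq 3$ and $h \in \Z_p^2$, and put $\eta = (\pair{h}{u_j})_{j \in \Om}$. For $s_1,\ldots,s_N \in K^\Om$ we define an $N \times N$ matrix $T_{k,h}$ with at most two nonzero entries in each column. For $i<N$, its $i$-th column has $U_k(s_i,s_{i+1})$ in row $i$ and $V_k(s_i,s_{i+1})$ in row $i+1$. Its last column has
\[
U_k(s_N,\eta s_1) \ \text{ in row $N$} \qquad \text{and} \qquad \pair{h}{(0,k)}^{-1}V_k(s_N,\eta s_1) \ \text{ in row $1$}.
\]
We say that $h$ is \emph{bad for $k$} if $\det T_{k,h}$ is the zero polynomial in $s_1,\ldots,s_N$.

\begin{lemma} \label{bad}
If $h$ is bad for $k$, then $V_k \neq 0$ and $\pair{h}{v_k} = \omega_k^N$.
\end{lemma}

\begin{proof}
Since $U_k \neq 0$, we can form the rational function $R(\rho) = -V_k(1,\rho)/U_k(1,\rho)$. Note that $-V_k(s,t)/U_k(s,t) = R(t/s)$. Expanding the determinant, we see that $h$ is bad for $k$ precisely when
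\begin{equation} \label{flat}
R(\rho_1)\cdots R(\rho_{N-1})\, R\Big(\frac{\eta}{\rho_1\cdots\rho_{N-1}}\Big) = \pair{h}{(0,k)}
\end{equation}
holds identically in the independent tuples $\rho_i = s_{i+1}/s_i$. In particular, $V_k \neq 0$.

As $N \geq 3$, equation \eqref{flat} shows that $R(\rho_1)R(\rho_2)$ depends only on $\rho_1\rho_2$. That is,
\[
R(\sigma\rho)R(\rho') = R(\rho)R(\sigma\rho')
\]
for independent tuples $\sigma,\rho,\rho'$. Clear the denominators and compare the lexicographically leading coefficients with respect to $\sigma$. The leading monomials of $V_k(1,\rho)$ and $U_k(1,\rho)$ are $\rho^{J_k}$ and $\rho^\Om$, so, with $\delta = \Om \setminus J_k$, we get
\[
\rho^\delta R(\rho) = \rho'^{\,\delta} R(\rho').
\]
Thus $\rho^\delta R(\rho)$ is a constant, which the leading coefficients identify as $\omega_k$. Now \eqref{flat} reads
\[
\omega_k^N = \eta^\delta \pair{h}{(0,k)} = \pair{h}{v_k}. \qedhere
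\]
\end{proof}

Put $\omega = -V_{0,\Om}/U_{0,\Om}$. This element does not depend on $N$. By Lemma \ref{inner}(b), $\omega \neq 1$ if $f$ is not a sum of commutators.

\begin{lemma} \label{twist}
Let $N \geq 3$. There is an $h \in \Z_p^2$ that is not bad for any $k \neq 0$. If $\omega^N \neq 1$, there is an $h$ that is not bad for any $k \in \Z_p$.
\end{lemma}

\begin{proof}
If $V_k = 0$, no $h$ is bad for $k$. If $V_k \neq 0$ and $v_k \neq 0$, then by Lemma \ref{bad} all $h$ that are bad for $k$ lie on one affine line in $\Z_p^2$ with direction $v_k$. In view of \eqref{v zero}, the values $k \neq 0$ exclude at most $(p-1)p$ points. This proves the first assertion.

Let $\omega^N \neq 1$. If $\omega \neq 0$, then $J_0 = \Om$, $v_0 = 0$, and $\omega_0 = \omega$. By Lemma \ref{bad}, no $h$ is bad for $0$, and we are done.

Let $\omega = 0$, and suppose that every $h$ is bad for some $k$. Then $V_0 \neq 0$ by the first assertion, and $J_0 \neq \Om$, so $v_0$ has a nonzero first coordinate. The plane is now covered by at most $p$ lines. There must be exactly $p$ of them, and they must be pairwise disjoint, hence parallel. So every $v_k$ is defined and is a multiple of $v_0$. Let $J$ be the largest of the sets $J_k$. By Lemma \ref{inner}(c), there are $k \neq k'$ with $J_k = J_{k'} = J$. But then $v_k - v_{k'} = (0,k-k')$ is a nonzero multiple of $v_0$, which is impossible.
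\end{proof}

We can now prove the main result of this section.

\begin{proposition} \label{key}
If $p \geq 2n$ is a prime different from $\chr F$ and $N \geq 7$, then $Np$ is diagonal.
\end{proposition}

\begin{proof}
We show that $Np$ is diagonal if $N \geq 3$ and either $f$ is a sum of commutators or $\omega^N \neq 1$. This suffices. Indeed, let $f$ not be a sum of commutators, let $N \geq 7$, and let $\omega^N = 1$. Since $\omega \neq 1$, we have $\omega^{N'} \neq 1$ for some $N' \in \{3,4\}$. Then also $\omega^{N-N'} \neq 1$, and Corollary \ref{rules}(c) applies to $N'p$ and $(N-N')p$.

By Lemma \ref{twist}, choose $h = (h',h'')$ that is not bad for any $k \neq 0$ and, if $f$ is not a sum of commutators, not bad for $0$ either. We view elements of $M_{Np}(K)$ as $N \times N$ block matrices, with block indices taken modulo $N$. Let $D \subseteq M_p(K)$ be the space of diagonal matrices, and set $e_1 = \cdots = e_{N-1} = 0$, $e_N = h'$. Define two vector spaces:
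\begin{itemize}
\item $\mathcal X$ consists of the tuples $(x_1,\ldots,x_{n-1})$ in which $x_j$, for $j \in \Om$, is block diagonal with blocks in $SD$, and $x_1$ has a block $c_i \in S^{e_i}D$ in each position $(i,i+1)$ and zeros elsewhere;
\item $\mathcal Y$ consists of the matrices that have a block from $S^{2-n-e_i}D$ in each position $(i+1,i)$ and zeros elsewhere.
\end{itemize}
Both spaces are defined by the vanishing of certain entries, and $\dim\mathcal Y = Np$. For $x \in \mathcal X$ and $y \in \mathcal Y$, every monomial of $f$ takes a block diagonal value with blocks in $D$. We thus have a linear map
\[
L_x \colon y \mapsto f(x_1,\ldots,x_{n-1},y)
\]
from $\mathcal Y$ to the space of diagonal matrices in $M_{Np}(K)$.

We compute $L_x$ at the special points given by
\[
x_j = \diag(s_{1j}P_{u_j},\ldots,s_{Nj}P_{u_j}) \quad (j \in \Om), \qquad c_1 = \cdots = c_{N-1} = 1, \quad c_N = P_h,
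\]
where $s_i = (s_{ij})_{j \in \Om} \in K^\Om$ and $s_{N+1} = s_1$. Let $y_{i,k} \in \mathcal Y$ have $c_i^{-1}y_k$ in position $(i+1,i)$ as its only nonzero block. These matrices form a basis of $\mathcal Y$. In $L_x(y_{i,k})$, the monomials in which $X_1$ precedes $X_n$ contribute
\begin{equation} \label{first}
\sum \lambda(\alpha X_1 \beta X_n \gamma)\, \alpha(s_i)\,c_i\,\beta(s_{i+1})\,c_i^{-1}y_k\,\gamma(s_i)
\end{equation}
to the $i$-th diagonal block. The remaining monomials contribute
\begin{equation} \label{second}
\sum \lambda(\alpha X_n \beta X_1 \gamma)\, \alpha(s_{i+1})\,c_i^{-1}y_k\,\beta(s_i)\,c_i\,\gamma(s_{i+1})
\end{equation}
to the $(i+1)$-st diagonal block. For $i<N$, these are $U_k(s_i,s_{i+1})Q^k$ and $V_k(s_i,s_{i+1})Q^k$. For $i=N$, we use that $P_h\beta(s)P_h^{-1} = \beta(\eta s)$ for every monomial $\beta$. Then \eqref{first} equals $U_k(s_N,\eta s_1)Q^k$, and \eqref{second} equals
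\[
V_k(s_N,\eta s_1)\,P_h^{-1}Q^kP_h = \pair{h}{(0,k)}^{-1}V_k(s_N,\eta s_1)\,Q^k.
\]
As the matrices $Q^k$ form a basis of $D$, the map $L_x$ is represented by $\bigoplus_{k \in \Z_p} T_{k,h}$.

Take $s_1,\ldots,s_N$ generic. Then $T_{k,h}$ is invertible whenever $h$ is not bad for $k$. Also, $T_{0,h}$ has rank at least $N-1$, because its upper left $(N-1)\times(N-1)$ submatrix is triangular with diagonal entries $U_0(s_i,s_{i+1}) \neq 0$. Hence
\begin{equation} \label{rank}
\operatorname{rank} L_x \geq \begin{cases} Np-1 & \text{if $f$ is a sum of commutators,} \\ Np & \text{otherwise.} \end{cases}
\end{equation}
Furthermore, the only nonzero blocks of $f^\circ(x)$ are in the positions $(i,i+1)$, and they are equal to
\[
\sum \lambda(\alpha X_1 \beta X_n)\,\alpha(s_i)\,c_i\,\beta(s_{i+1}).
\]
This is the invertible matrix $c_iP_{u_\Om}$ multiplied by a polynomial in $s_i$ and $s_{i+1}$, in which $s_{i+1}^\Om$ has the coefficient $U_{0,\Om} \neq 0$. So $f^\circ(x)$ is invertible for generic $s_1,\ldots,s_N$.

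The points $x \in \mathcal X$ at which \eqref{rank} holds and $f^\circ(x)$ is invertible therefore form a nonempty Zariski open set. Since $F$ is infinite, this set contains a point $x$ with entries in $F$. For this point, $L_x$ sends the elements of $\mathcal Y$ with entries in $F$ to diagonal matrices in $W_{Np}$. By \eqref{rank}, every diagonal matrix in $W_{Np}$ is obtained in this way.
\end{proof}

\section{Main theorem} \label{s4}

Let us call a number \emph{suitable} if it has the form $Np$, where $N \geq 7$ and $p \geq 2n$ is a prime different from $\chr F$. Suitable numbers are diagonal by Proposition \ref{key}, and multiples of suitable numbers are suitable.

To reach all matrix sizes, we use the following case of a theorem of Matom\"aki, Maynard, and Shao \cite[Theorem 1.1]{MMS}: \emph{every sufficiently large odd integer $m$ is a sum of three primes $p_1,p_2,p_3$ with $|p_i - m/3| \leq m^{2/3}$.}

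\begin{lemma} \label{sums}
There is an absolute constant $C \geq 2$ such that every integer $d \geq Cn$ can be written as
\[
d = 2r_0 + r_1 + r_2 + r_3 + r_4
\]
with all $r_i$ suitable and at most $2r_0$.
\end{lemma}

\begin{proof}
By taking $C$ large, we may assume that $d \geq 1600n$ and that $d$ exceeds any given absolute constant. Two applications of Bertrand's postulate give a prime $q \neq \chr F$ with $d/800 < q \leq d/200$. In particular, $q > 2n$ and $q>7$. Choose $r_4 \in \{7q,8q\}$ so that $d - r_4$ is odd.

The interval $[d/(6q),\, d/(4q)]$ has length greater than $16$, and its elements exceed $7$. It therefore contains two integers $N$, differing by $7$, for which
\[
d - r_4 - 2Nq = 7m
\]
with $m$ an integer. In both cases $m$ is odd and $d/16 \leq m \leq d/10$. The two values of $m$ differ by $2q > d/400$, so for large $d$ the two intervals $[m/3 - m^{2/3},\, m/3 + m^{2/3}]$ are disjoint. Choose $N$ so that the corresponding interval does not contain $\chr F$, and write $m = p_1+p_2+p_3$ with primes $p_i$ from this interval. For large $d$ we have $p_i \geq d/50 \geq 2n$ and $7p_i \leq d/3 \leq 2Nq$. Now take $r_0 = Nq$ and $r_i = 7p_i$ for $i=1,2,3$.
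\end{proof}

If the characteristic divides $d$, then $\slo{d}$ contains the identity matrix, which is out of reach of Lemma \ref{similarity}. The next lemma deals with it.

\begin{lemma} \label{scalars}
Let $\chr F = \ell > 0$, and let $d = \ell^a r > n$ with $a \geq 1$ and $\ell \nmid r$. If $F$ contains a primitive $r$-th root of unity, then $f(M_d(F))$ contains all scalar matrices.
\end{lemma}

\begin{proof}
Write $M_d(F) = A \otimes M_r(F)$ with $A = M_{\ell^a}(F)$. The Weyl matrices $P_u$, $u \in \Z_r^2$, form a basis of $M_r(F)$, and the subspaces $A \otimes P_u$ form a $\Z_r^2$-grading of $M_d(F)$. By \eqref{normalization}, $f(e_{12},e_{23},\ldots,e_{n,n+1})$ is a nonzero multiple of $e_{1,n+1}$. Hence $f(M_d(F))$ contains all off-diagonal matrix units, and its linear span contains $e_{12} \otimes 1$. By multilinearity, there are $u_1,\ldots,u_n \in \Z_r^2$ with sum zero such that
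\[
f(x_1 \otimes P_{u_1},\ldots,x_n \otimes P_{u_n}) = f'(x_1,\ldots,x_n) \otimes 1
\]
does not vanish for all $x_i \in A$. Here $f'$ is again a multilinear polynomial over $F$.

Multiplication by $T$ and differentiation are nilpotent operators on $F[T]/(T^\ell)$ whose commutator is scalar and which generate $M_\ell(F)$. Taking the inner derivations induced by them in each factor of $A = M_\ell(F)^{\otimes a}$, we get $2a$ commuting nilpotent derivations of $A$ with common kernel $F$. For $x \in A$, let $\nu(x)$ be the least $j$ such that every product of $j$ of these derivations annihilates $x$. Choose $x_i \in A$ with $f'(x_1,\ldots,x_n) \neq 0$ and with $\sum_i \nu(x_i)$ minimal. For each of our derivations $\partial$ we have $\nu(\partial x_i) < \nu(x_i)$, and so
\[
\partial f'(x_1,\ldots,x_n) = \sum_{i=1}^n f'(x_1,\ldots,\partial x_i,\ldots,x_n) = 0.
\]
Thus $f'(x_1,\ldots,x_n)$ is a nonzero scalar.
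\end{proof}

All the ingredients for the main theorem are now in place.

\begin{theorem} \label{mt}
Let $F$ be an infinite field of characteristic $\ell \geq 0$, let $f$ be a nonzero multilinear polynomial of degree $n$ over $F$, and let $d \geq Cn$, where $C$ is the constant from Lemma \ref{sums}. Then $f(M_d(F))$ contains every nonscalar matrix in $W_d$. Moreover, $f(M_d(F)) = W_d$ in each of the following cases:
\begin{enumerate}
\item[(a)] $f$ is not a sum of commutators;
\item[(b)] $\ell$ does not divide $d$;
\item[(c)] $F$ is algebraically closed;
\item[(d)] $\ell > n$;
\item[(e)] $d \geq C\ell n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $d = 2r_0 + r_1 + \cdots + r_4$ as in Lemma \ref{sums}. All $r_i$ are diagonal by Proposition \ref{key}. The number $2r_0$ is full by Corollary \ref{rules}(a). Adding $r_1,\ldots,r_4$ one at a time and applying Corollary \ref{rules}(b), we see that $d$ is full. This proves the first assertion.

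It remains to consider the scalar matrices in $W_d$. In case (a), $d$ is diagonal by Corollary \ref{rules}(c). So let $f$ be a sum of commutators. In case (b), the only scalar matrix in $W_d$ is $0$. We may therefore assume that $\ell > 0$ divides $d$.

Case (c) follows from Lemma \ref{scalars}. In case (d), the same lemma shows that $f(M_\ell(F))$ contains the scalar matrices, and we take a direct sum of $d/\ell$ copies. In case (e), Lemma \ref{sums} expresses $d/\ell$ as a sum of suitable numbers. Hence $d$ is a sum of suitable numbers $r$ divisible by $\ell$. Each such $r$ is diagonal and $\slo{r}$ contains the scalar matrices, so we can again take a direct sum.
\end{proof}

If $d \geq Cn^2$, then (d) or (e) holds. Theorem \ref{intro theorem} is thus a special case of Theorem \ref{mt}.

\begin{remark} \label{explicit}
The three primes theorem can be avoided at the cost of a quadratic bound. By Bertrand's postulate, there are distinct primes $p$ and $q$, both different from $\chr F$, with $2n < p \leq 8n$ and $2n < q \leq 16n$. Let $d \geq 608n^2$. Choose $N'$ with $7 \leq N' \leq 2p+6$ and $N'q \equiv d \pmod{2p}$. Then $N'q \leq 304n^2$, so $d = 2Np + N'q$ with $N \geq 7$ and $N'q \leq 2Np$. This decomposition can be used in place of Lemma \ref{sums}. Consequently, Theorem \ref{mt} also holds with $Cn$ replaced by $608n^2$, both in the hypothesis and in (e).
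\end{remark}

\end{document}
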